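# Global cosmic time and the physical phase space of General Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intrinsic time gravity evolves a closed universe so that its volume element grows at the same rate everywhere. The corresponding slicing equation is backward parabolic toward the future, and its solvability in an ever-expanding universe has been in doubt. We solve it from future infinity, with no symmetry or smallness assumption. Under the strong energy condition and in the absence of future horizons, a global cosmic time exists if and only if the universe is ever-expanding. It is unique under scale-invariant bounds, which allow collapse and hold for Kasner universes and perturbed Milne universes. For vacuum solutions with a positive cosmological constant and a smooth conformal boundary, each volume form at infinity determines one regular cosmic time. In these last two classes, the trajectories of the intrinsic time Hamiltonian that expand forever give an exact description of the physical phase space.

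## I. Introduction

Ita, Soo and Yu [1] proposed that the perpetual expansion of a closed universe is the subsidiary condition which reduces General Relativity (GR) to its physical degrees of freedom, with the logarithm of the volume as time. Two questions underlie this proposal: 1) does such a time exist in an inhomogeneous universe, and 2) does the expansion determine it? We answer both for large classes of spacetimes, without perturbation theory.

Let $\Sigma$ be a closed connected three-manifold. The ADM variables split into the pair $(\ln q^{1/3},\tilde\pi)$ and the unimodular and traceless variables $(\bar q_{ij},\bar\pi^{ij})$. On the expanding branch the Hamiltonian constraint reads

$$\tilde\pi=-\frac{\bar H}{\beta},\qquad \bar H^2=\bar q_{ik}\bar q_{jl}\bar\pi^{ij}\bar\pi^{kl}-\frac{q}{(2\kappa)^2}(R-2\Lambda),\qquad \beta^2=\frac16 .\tag{1}$$

Fix a volume form $\mu$ of total volume one. The subsidiary condition and Hamiltonian of intrinsic time gravity [1–3] are

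$$\sqrt q=e^{3T/2}\mu,\qquad H_{\rm phys}=\frac1\beta\int_\Sigma\bar H\,d^3x .\tag{2}$$

If $\mathcal H_i$ generates diffeomorphisms of the barred variables alone, the momentum constraint is

$$H_i=\mathcal H_i+\frac{2}{3\beta}\nabla_i\bar H=0 .\tag{3}$$

Reference [1] reaches transverse traceless variables by imposing $\mathcal H_i=0$ and a transversality condition relative to a background. By (3), this agrees with GR only where $\bar H/\sqrt q$ is spatially constant. We retain (3) and use no background. A solution of Hamilton's equations for (2) that satisfies (3), with $\bar H>0$, will be called an *Einstein trajectory*.

The spacetime meaning of these trajectories is known [3]. Let $\theta=-\kappa\tilde\pi/\sqrt q$ be the mean curvature. The quantity $\tilde\pi+\bar H/\beta$ is the ADM Hamiltonian constraint times a factor equal to $3/(2\theta)$ on the constraint surface. Its integral therefore generates ADM evolution with lapse $3/(2\theta)$ and zero shift. This evolution consists of $\partial_T\ln q^{1/3}=1$, Hamilton's equations for (2), and an equation for $\tilde\pi$. The last expresses the preservation of (1), which the Dirac algebra guarantees when (3) holds. Thus Einstein trajectories are exactly the vacuum spacetimes sliced so that $\tau=3T/2$ obeys

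$$\nu\tau=\theta>0,\tag{4}$$

where $\nu$ is the future unit normal to the level sets.

Equation (4) is inverse mean curvature flow. Holder [4] proved that, toward the past, the flow remains smooth while it stays in a compact set. Gerhardt [5] gave conditions under which it foliates the whole region between a given slice and the singularity, and Kröner [6] weakened the energy condition. None of these results applies toward the future. The same gauge was used for late-time expansions in [7]. Rendall [8] observed that it is backward parabolic in that direction, and that this casts serious doubt on its existence in forever expanding spacetimes.

We show that the gauge does exist (Theorems 1 and 3). The obstruction to evolving general data is what makes it rigid (Theorem 2). The main tool is an estimate for (4) that does not depend on the slice from which the flow starts.

## II. Existence and uniqueness of cosmic time, and the reduced phase space of GR

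Throughout, $(M,g)$ is smooth and globally hyperbolic, with Cauchy surfaces diffeomorphic to $\Sigma$. A *slice* is a smooth spacelike Cauchy surface, and $|S|$ is its volume. A *temporal function* is a smooth function with timelike gradient that increases to the future.

A *cosmic time* is a temporal function that satisfies (4) and whose level sets, the *leaves* $\Sigma_\tau$, are slices. By (4), $e^{-\tau}|\Sigma_\tau|$ is constant, and we normalize it to one. A cosmic time is *global* if it is defined on the entire future of one leaf.

We write $D$ and $\mathrm{Ric}$ for the spacetime connection and Ricci tensor, and $\nabla,\Delta,K$ for the connection, Laplacian and second fundamental form of a leaf. The strong energy condition is

**(S)** $\mathrm{Ric}(X,X)\ge0$ for all timelike $X$.

Put $s=-\tau+\text{const}$ and $N=1/\theta$, so that the leaves move with velocity $-N\nu$ as $s$ increases. Set $\mathcal P=\partial_s-N^2\Delta$. For a spacetime function $f$, the Gauss formula gives

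$$\Delta f=\mathrm{tr}_\Sigma D^2f+\theta\,\nu f,\qquad \mathcal Pf=-2N\,\nu f-N^2\,\mathrm{tr}_\Sigma D^2f .\tag{5}$$

The variation formula for the mean curvature gives

$$\mathcal PN=-N^3\big(|K|^2+\mathrm{Ric}(\nu,\nu)\big).\tag{6}$$

Two comparison facts will be used repeatedly.

**(a)** *Let a slice $S$ lie in the past of a slice $S'$. Suppose $S'$ is a leaf of a foliation of positive mean curvature that covers the region between them. Then $|S|<|S'|$.*

Indeed, apply the divergence theorem to the unit normal $n$ of the foliation, and use $-g(n,\nu)\ge1$ on $S$.

**(b)** *For a temporal function $\hat\tau$, put $\mathcal E[\hat\tau]=\hat\theta-\hat\nu\hat\tau$, where hats refer to its level sets. Let $\tau$ be a cosmic time and $w=\hat\tau-\tau$. If $\mathcal E\ge0$, then $\min_{\Sigma_\tau}w$ is nonincreasing in $\tau$. If $\mathcal E\le0$, then $\max_{\Sigma_\tau}w$ is nondecreasing.*

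At a critical point of $w$ on a leaf, $\hat\nu=\nu$, and (5) gives $\Delta w=(\theta-\hat\theta)\,\nu\hat\tau$. At a minimum, therefore, $\theta\ge\hat\theta$ and $\nu w=\nu\hat\tau-\theta\le-\mathcal E$. At a maximum both inequalities reverse. This proves (b).

### A. Estimates independent of the initial slice

Consider a slab $W=\{a\le t\le b\}$ of a temporal function whose level sets are slices, and write $g=-\alpha^2dt^2+h_{ij}dy^idy^j$. By *bounded geometry* we mean the following. Each point of $\Sigma$ is the image of the centre of the unit ball under a local diffeomorphism, in whose coordinates $\alpha$, $h$, their inverses and their derivatives of each order obey fixed bounds. The charts need not be injective, so collapse is allowed.

Let $n=-\alpha Dt$, and let $v=-g(n,\nu)\ge1$ be the tilt of a leaf. Then $\nu t=v/\alpha$ and $\alpha^2|\nabla t|^2=v^2-1$. Differentiating $v$, with $\partial_s\nu=-\nabla N$ and the Codazzi equation, gives (compare [5])

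$$\nabla_iv=\alpha K_{ij}\nabla^jt+O(v^2),\qquad \mathcal Pv=-N^2\big(|K|^2v+O(v^3+|K|v^2)\big).\tag{7}$$

From (5),

$$\mathcal Pt=-N^2\big(2\theta v/\alpha+O(v^2)\big).\tag{8}$$

The error terms depend only on the geometry of $W$.

**Proposition.** *Let the leaves $\tau_1\le\tau\le\tau_3$ of a cosmic time lie in $W$, with $\tau_3-\tau_1\le L$. Suppose that for some $\tau_2\in(\tau_1,\tau_3)$ and $\delta>0$,*

$$\min_{\Sigma_{\tau_3}}t\ \ge\ \max_{\Sigma_{\tau_2}}t+\delta .$$

*Assume one of the following:*

1. *$\theta\ge c>0$ on these leaves.*
2. *(S) holds, and $W$ carries a temporal function $t'$ whose level sets have mean curvature at least $c>0$.*

*Then $v$, $\theta$, $1/\theta$ and all derivatives of $\tau$ are bounded on the leaves $\tau_1\le\tau\le\tau_2-\delta$. The bounds depend only on $L,\delta,c,b-a$, the geometry of $W$ and, in case 2, the bounds for $t'$ and $|Dt'|^{-1}$.*

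*Proof.* Put $s=\tau_3-\tau$ and $\eta=t_0-t$, where $t_0=\min_{\Sigma_{\tau_3}}t$. Then $\eta\le0$ at $s=0$, and $\eta\ge\delta$ for $\tau\le\tau_2$.

*Tilt.* We adapt the cutoff method of Bartnik [9]. On $\{\eta>0\}$ consider

$$Q=\ln v+B\ln\eta-17s,$$

with $B$ large. At its maximum, $s>0$, $\mathcal PQ\ge0$ and $\nabla\ln v=B\nabla t/\eta$. Suppose $v\ge2$ there, and set

$$k=\frac{Bv}{\alpha\eta},\qquad e=\frac{\nabla t}{|\nabla t|}.$$

Then $|\nabla\ln v|\le k$ and $v\le Ck/B$. The first formula in (7) gives

$$K_{ee}=k+O(v)=k\,(1+O(1/B)).$$

By (7) and (8),

$$\theta^2\mathcal PQ\le-\Big(1-\frac CB\Big)|K|^2+\Big(1+\frac CB\Big)k^2+2\theta k-17\theta^2 .$$

Since $K$ has trace $\theta$,

$$|K|^2\ge K_{ee}^2+\tfrac12(\theta-K_{ee})^2\ge\tfrac32K_{ee}^2-\theta K_{ee}.$$

For $B$ large, depending only on $W$, it follows that

$$\theta^2\mathcal PQ\le-\tfrac14k^2+4\theta k-17\theta^2\le-\theta^2<0 .$$

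This is a contradiction, so $v<2$ at the maximum. Hence

$$v\,\eta^B\le2(b-a)^Be^{17L}\qquad\text{on }\{\eta>0\}.\tag{9}$$

No bound on $\theta$ and no energy condition has been used.

*Upper bound for $\theta$.* Put $\zeta=\eta-\delta/2$. On $\{\zeta>0\}$ the tilt is bounded by (9). Consider $Q=\ln\theta+2\ln v+\ln\zeta$. By (6),

$$\theta^2\mathcal P\ln\theta=|K|^2+\mathrm{Ric}(\nu,\nu)-|\nabla\ln\theta|^2 .$$

At the maximum of $Q$, the condition $\nabla Q=0$ gives

$$|\nabla\ln\theta|^2\ge2|\nabla\ln v|^2-|\nabla\ln\zeta|^2 .$$

The terms in $|\nabla\ln v|^2$ therefore cancel, leaving

$$0\le\theta^2\mathcal PQ\le-|K|^2+C|K|/\zeta+C/\zeta^2 .$$

Thus $\theta\zeta\le\sqrt3\,|K|\zeta\le C$ at the maximum. So $\theta$ is bounded for $\tau\le\tau_2$.

*Lower bound for $\theta$.* Only case 2 needs an argument. Where a leaf is tangent to a level set of $t'$, (5) gives $\mathrm{tr}_\Sigma D^2t'\le-c_1<0$. Since the tilt is bounded for $\tau\le\tau_2$, at every point of these leaves

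$$\mathrm{tr}_\Sigma D^2t'\le-c_1+C|\nabla t'| .$$

Let $f=2-e^{-\lambda(t'-\min_Wt')}$, so that $1\le f\le2$. For large $\lambda$,

$$\mathrm{tr}_\Sigma D^2f=\lambda(2-f)\big(\mathrm{tr}_\Sigma D^2t'-\lambda|\nabla t'|^2\big)\le-c_2<0 .$$

Consider $Q=\ln(N/f)+\frac12\ln(\tau_2-\tau)$ for $\tau<\tau_2$. At its maximum $\nabla\ln N=\nabla\ln f$, so the gradient terms cancel. By (5), (6) and (S),

$$0\le\mathcal PQ\le-\tfrac12c_2N^2+CN+\frac1{2(\tau_2-\tau)} .$$

Hence $N^2(\tau_2-\tau)\le C$, which bounds $N$ for $\tau\le\tau_2-\delta/2$.

*Higher derivatives.* We use the route taken in [10] for the Riemannian flow. Write the leaves as graphs $t=u(s,y)$, so that $\partial_su=-1/(\alpha v\theta)$. The mean curvature equation for $u(s,\cdot)$ is now uniformly elliptic with bounded right side. Hence $u(s,\cdot)$ has a Hölder gradient and is bounded in $W^{2,p}$ for every $p<\infty$ [11, Theorems 13.1 and 9.11].

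Equation (6) can be written as

$$\partial_s\theta=\mathrm{div}(N^2\nabla\theta)+N\big(|K|^2+\mathrm{Ric}(\nu,\nu)\big).$$

In the coordinates $y$ this is a uniformly parabolic equation in divergence form, with drift and source bounded in $L^\infty_sL^p_y$. So $\theta$ is Hölder continuous [12, Theorem III.10.1].

Elliptic Schauder estimates then give a spatial Hölder bound for $\partial_y^2u$. Interpolation with the bound on $\partial_su$ gives Hölder continuity in $s$, and parabolic Schauder estimates give all higher derivatives. Since $|\partial_su|$ is bounded below, these are also bounds for $\tau$. ∎

The same argument gives a continuation criterion. From a slice with $\theta>0$, the flow exists for a short time toward the past, because it is parabolic. Choose $t_0$ to the future of that slice, and allow the maxima above to occur at $s=0$. The estimates then hold with constants depending on the initial slice. Hence *the flow continues while its leaves stay in a compact set and $\theta$ has a positive lower bound*.

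### B. Existence in an ever-expanding universe

Call $M$ *ever-expanding* if every compact set lies in the past of a slice with $\theta>0$. The absence of future observer horizons is the condition

**(H)** The chronological future of every event contains a slice.

**Theorem 1.** *Assume (S) and (H). Then $M$ has a global cosmic time if and only if it is ever-expanding.*

*Proof.* The leaves of a global cosmic time show that the condition is necessary.

For sufficiency, fix a temporal function $t:M\to\mathbb R$ whose level sets are slices [13]. Cover $\{t=r\}$ by finitely many pasts $I^-(p)$ and apply (H) to each $p$. Since slices are achronal, we obtain an increasing function $\Phi$ such that

$$\text{a slice meeting }\{t\le r\}\text{ lies in }\{t<\Phi(r)\}.\tag{10}$$

Choose slices $S_j\subset\{t>j\}$ with $\theta>0$, and flow each toward the past. By (6) and (S), $\min\theta$ grows at least like $e^{s/3}$. At a maximum of $t$ on a leaf, (5) bounds $\theta$ by the mean curvature of the $t$-slice there. So the flow cannot remain in a compact set for all $s$. By the continuation criterion it reaches $t=0$ at finite $s$. By (10), it defines a cosmic time $\tau^{(j)}$ on a region containing $\{\Phi(0)\le t\le j\}$.

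Let $A$ be a compact subset of $\{\Phi^2(0)<t\le r\}$, where powers of $\Phi$ denote iterates. By (10), the leaves of $\tau^{(j)}$ through $A$ lie in $\{\Phi(0)<t<\Phi(r)\}$.

Fix two leaves $S,S'$ of one of the flows, both in $\{t>\Phi(r)\}$, with $S'$ the later. By (a), $|S|<|S'|$. Also by (a), for large $j$ the leaves through $A$ have volume between $|\{t=\Phi(0)\}|$ and $|S|$.

By (10), choose $r_2$ so that every slice meeting $\{t=r_2\}$ lies in the future of $S'$. Let $\tau_1=\min_A\tau^{(j)}$. Let $\tau_2$ and $\tau_3$ be the values of $\tau^{(j)}$ at fixed points with $t=r_2$ and $t=\Phi(\Phi(r_2)+1)$. These choices have the following properties, uniformly in $j$:

- All leaves from $\tau_1$ to $\tau_3$ lie in a fixed compact slab $W\subset\{t\ge\Phi(0)\}$.
- The leaves $\tau_2$ and $\tau_3$ are separated by at least one in $t$.
- $\tau_2-\max_A\tau^{(j)}\ge\ln(|S'|/|S|)>0$, by (a).
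- $\tau_3-\tau_1$ is bounded, since slices in $W$ have bounded volume.

Case 2 of the Proposition applies, with $t'=\tau^{(l)}$ for one fixed large $l$. A subsequence of the $\tau^{(j)}$ therefore converges smoothly on compact subsets of $\{t>\Phi^2(0)\}$. The bounds on $v$ and $1/\theta$ make the limit $\tau$ a temporal function, and it satisfies (4).

By (10), the approximating leaves through a point with $t>\Phi^3(0)$ stay in a compact subset of this region. They converge as graphs to a slice of volume $e^\tau$, which is the level set of $\tau$ through that point. Hence $\tau$ is a global cosmic time. ∎

Suppose the past end also satisfies Gerhardt's mean curvature barrier and strong volume decay conditions. His theorem [5] then continues $\tau$ through the entire past of a leaf, so that it covers all of $M$.

### C. Uniqueness

We now assume a quantitative form of (H), together with scale-invariant bounds along a sequence of epochs. The bounds are of the type-III kind studied in [14].

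**(U)** There is a temporal function $t$, unbounded above and with slices as level sets, such that:

1. For some $d$, $I^+(p)\supset\{t\ge t(p)+d\}$ whenever $t(p)\ge0$.
2. There are $t_j\to\infty$ and $\ell_j>0$ with the following property. For each $L$, the slabs $|t-t_j|\le L$ with metrics $\ell_j^{-2}g$ have bounded geometry, and their $t$-slices have mean curvature at least $c(L)>0$, uniformly for large $j$.

Kasner tori and compact Milne universes satisfy (U), with $t$ the logarithm of proper time and $\ell_j=e^{t_j}$. The uniqueness proof uses only finitely many of the derivative bounds. It therefore also covers the open set of vacuum perturbations of the Milne universe constructed by Andersson and Moncrief [15].

**Theorem 2.** *Under (S) and (U) there is exactly one global cosmic time, up to the choice of its first leaf, and it is unbounded above.*

*Proof.* Condition (U) implies (H) and ever-expansion, so existence follows from Theorem 1. Let $\tau,\tau'$ be two global cosmic times, and put $w=\tau'-\tau$. Below, constants refer to the rescaled slabs and are independent of $j$.

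On any late slice, $t$ oscillates by less than $d$. Let $\lambda(t)$ be the logarithm of the volume of the $t$-slice. Apply (a) once to the $t$-foliation and once to the leaves. In the slabs this gives

$$\lambda(t-d)\le\tau,\ \tau'\le\lambda(t+d),\qquad c\le\frac{d\lambda}{dt}\le C .\tag{11}$$

Thus $w$ is uniformly bounded there. Leaves through points whose $t$-values differ by $2d+1$ are separated by at least one in $t$ and by at least $c$ in $\tau$. This has two consequences. Both times are unbounded above. Also, the Proposition, with $t'=t$, gives uniform bounds for both on each slab $|t-t_j|\le L$.

The function $w$ vanishes somewhere on every late leaf. Otherwise $\{\tau=\sigma\}$ and $\{\tau'=\sigma\}$ would be disjoint slices of equal volume, contradicting (a).

By (b), $\max_{\Sigma_\sigma}w$ is nondecreasing in $\sigma$ and $\min_{\Sigma_\sigma}w$ is nonincreasing. By (11), they have finite limits $w_+\ge0\ge w_-$.

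Next we derive a linear equation for $w$. Let $\phi$ be the hyperbolic angle between $\nu$ and $\nu'$. On a leaf of $\tau$,

$$|\nabla w|=\theta'\sinh\phi,\qquad \nu w=\theta'\cosh\phi-\theta .$$

Equation (5) on the leaves of $\tau'$ gives $\mathrm{tr}_{\Sigma'}D^2\tau'=-\theta'^2$. Since $D^2\tau'$ is bounded, $\mathrm{tr}_\Sigma D^2\tau'=-\theta'^2+O(\phi)$. Hence $\Delta w=\theta'(\theta-\theta')+O(|\nabla w|)$, and

$$\partial_sw=NN'\Delta w+X\cdot\nabla w\tag{12}$$

for a uniformly bounded vector field $X$. This equation is uniformly parabolic.

The rescaled slices have bounded diameter. Indeed, by the first part of (U), any two points of $\Sigma$ are joined by the projection of a causal curve that lasts for a $t$-interval $d$. We may therefore apply the Krylov–Safonov Harnack inequality [16] along a chain consisting of a bounded number of charts.

Let $\sigma_j$ label a leaf meeting $\{t=t_j\}$. For the nonnegative solution $w_+-w$ of (12) and a small fixed $\delta>0$, we obtain

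$$w_+\le\max_{\Sigma_{\sigma_j+\delta}}(w_+-w)\le C\min_{\Sigma_{\sigma_j}}(w_+-w).$$

The first inequality holds because $w$ has a zero on each leaf. The right side tends to zero, so $w_+=0$. The same argument applied to $w-w_-$ gives $w_-=0$. By monotonicity, $w=0$ on all late leaves. Uniqueness of the parabolic flow extends the equality toward the past. ∎

### D. Positive cosmological constant

Now let $g$ be a vacuum metric with $\Lambda=3$, so that $\mathrm{Ric}(\nu,\nu)=-3$. Suppose it has a smooth compact future conformal boundary $\mathscr I$. Both (S) and (H) then fail.

Given a volume form $\mu$ of total volume one on $\mathscr I$, let $\gamma$ be the metric in the boundary conformal class with that volume form. Near $\mathscr I$ there is the standard normal form [8,17]

$$g=\frac{-dx^2+h_x}{x^2},\qquad h_x=\gamma+x^2h_2+x^3\sigma+O(x^4).\tag{13}$$

Here $h_x$ is smooth up to $x=0$, $h_2$ is determined by $\gamma$, and $\sigma$ is transverse traceless. The $x$-slices have mean curvature

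$$\theta_x=3-x^2\,\mathrm{tr}_\gamma h_2+O(x^4).$$

**Theorem 3.** *For each $\mu$ there is exactly one global cosmic time with $\tau+3\ln x\to0$ uniformly at $\mathscr I$. The function $\Omega=e^{-\tau/3}$ is a smooth defining function of $\mathscr I$. In coordinates carried along the normals, the leaf metric satisfies*

$$\Omega^2q=\gamma+\Omega^2\big(h_2-\tfrac13(\mathrm{tr}_\gamma h_2)\gamma\big)+\Omega^3\sigma+O(\Omega^4).\tag{14}$$

*Proof.* Uniqueness follows from (b), since the difference of two such times tends to zero.

For existence, note that

$$\mathcal E[-3\ln x\pm Ax^2]=\theta_x-3\pm2Ax^2 .$$

This has the sign $\pm$ for $A$ large and $x\le x_0$ small. Flow toward the past from $\{x=\epsilon\}$, assigning the value $\tau_\epsilon=-3\ln\epsilon$ to this slice. While the leaves stay in $\{x\le x_0\}$, (b) gives

$$|\tau_\epsilon+3\ln x|\le Ax^2 .\tag{15}$$

By (6), the quantity $z=9-\min\theta^2$ obeys $dz/ds\le\frac23z$. Initially $z=O(\epsilon^2)$. Therefore

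$$z\le C\epsilon^2e^{2s/3}=Ce^{-2\tau_\epsilon/3}\le C'x_0^2 ,$$

and $\theta\ge2$ if $x_0$ is small. The flow thus continues until it touches $x=x_0$. By (15), it covers $\{\epsilon\le x\le x_0/2\}$.

With $t=-\ln x$, slabs of any fixed thickness have uniformly bounded geometry. Inequality (15) supplies the separation of leaves required in case 1 of the Proposition. A subsequence therefore converges, as $\epsilon\to0$, to a global solution $\tau$ of (4) satisfying (15). All its derivatives in the unit charts of these slabs are uniformly bounded. It is correctly normalized, because $\epsilon^3|\{x=\epsilon\}|\to1$.

To prove smoothness at $\mathscr I$, consider $\hat\tau=-3\ln x+f$, with $f$ smooth and $O(x^2)$. Then $\mathcal E[\hat\tau]$ is smooth up to $x=0$, and

$$\hat\nu\hat\tau=\big[(3-x\partial_xf)^2-x^2|d_yf|_{h_x}^2\big]^{1/2}.$$

Adding $a(y)x^k$ to $f$, with $k\ge2$, changes this expression by $-kax^k+O(x^{k+2})$. It changes $\hat\theta$ only by $O(x^{k+2})$. So $\mathcal E$ changes by $kax^k+O(x^{k+2})$, and for every $m$ we can solve recursively for $\hat\tau_m$ with $\mathcal E[\hat\tau_m]=O(x^m)$.

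For large $A_m$, the functions $\hat\tau_m\pm A_mx^m$ have $\pm\mathcal E>0$ near $\mathscr I$. Their differences from $\tau$ tend to zero there. By (b), $\tau-\hat\tau_m=O(x^m)$. Interpolation with the uniform derivative bounds shows that ordinary derivatives of order $k$ of this difference are $O(x^{m/2-k})$. Since $m$ is arbitrary, $\tau+3\ln x$ is smooth up to $\mathscr I$.

The first step of the recursion gives $f=\frac12x^2\,\mathrm{tr}_\gamma h_2+O(x^4)$. Hence

$$\Omega/x=1-\tfrac16x^2\,\mathrm{tr}_\gamma h_2+O(x^4),$$

and the normal curves satisfy $y=y_0+O(x^4)$. Substitution in (13) yields (14). ∎

### E. The physical phase space

We identify trajectories that agree at late times. For $\Lambda>0$, call a trajectory *regular* if it exists for all large $T$ and $e^{-T/2}$ is the defining function of a smooth conformal boundary.

**Corollary.**

(i) *Let $\Lambda=0$. Consider the Einstein trajectories that exist for all large $T$ and whose maximal developments satisfy (U). Modulo $\mu$-preserving diffeomorphisms, they are in bijection with the isometry classes of maximal globally hyperbolic vacuum spacetimes on $\Sigma$ satisfying (U).*

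(ii) *Let $\Lambda>0$. Through (14), regular Einstein trajectories are in bijection with all pairs $(\gamma,\sigma)$ in which $\gamma$ has volume form $\mu$ and $\sigma$ is transverse traceless. There is no restriction on the topology of $\Sigma$, the Yamabe class of $\gamma$, or the size of $\sigma$.*

*Proof.* (i) By (10), slices meeting a fixed compact set have bounded volume. The leaves of a trajectory that exists for all large $T$ therefore sweep out the entire future, and they define a global cosmic time.

By Theorem 2, a time-orientation-preserving isometry between two such developments matches their leaves, and hence their normal curves. It induces a $\mu$-preserving diffeomorphism relating the trajectories.

Conversely, Theorem 2 supplies a cosmic time in every such spacetime. Moser's theorem [18] identifies one leaf with $\Sigma$ so that $\sqrt q=e^\tau\mu$, and (4) preserves this relation.

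(ii) Friedrich's theorem [19] states that every smooth pair $(\gamma,\sigma)$ on a closed three-manifold, with $\sigma$ transverse traceless, arises from a vacuum solution of the form (13), unique near $\mathscr I$. Theorem 3 turns this solution into a regular trajectory.

Conversely, the normal curves of a regular trajectory identify $\Sigma$ with $\mathscr I$. With $x$ adapted to $\gamma=\lim\Omega^2q$, we have $\Omega/x\to1$. The trajectory is therefore the one given by Theorem 3. ∎

Part (i) gives a precise sense in which expansion is a subsidiary condition. The barred variables contain ten functions. Constraint (3) removes three and $\mu$-preserving diffeomorphisms remove two, leaving five. The fifth is the choice of initial slice, and the requirement of existence for all later $T$ removes exactly this freedom.

In part (ii), transversality of $\sigma$ is the constraint $\mathcal H_i=0$ for the asymptotic data. Two pairs describe the same conformally completed spacetime exactly when they differ by a diffeomorphism followed by the Weyl rescaling that restores $\mu$. This is the action of diffeomorphisms on unimodular variables, generated by $\mathcal H_i$. The transverse traceless phase space proposed in [1] is thus exact as a space of data at $T=\infty$, although it does not in general solve (3) at finite $T$.

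## III. Further remarks on extrinsic, proper, and intrinsic time

York time leads to a global Hamiltonian reduction on suitable manifolds [20], and constant mean curvature slices are known to exist under various expansion hypotheses [21]. Such slices can be relabelled by their total volume. Their volume element does not generally grow uniformly along the normals, however, and their Hamiltonian is known only through the Lichnerowicz equation. The slicings constructed here are governed by the explicit local Hamiltonian (2). The nonlocality is confined to the choice of initial slice.

Canonical time functions can also be built from Lorentzian distance, measured from the singularity [22] or from the future [23]. They need not be smooth. The time of Theorem 2 is smooth and is determined by the spacetime alone.

The contrast between Theorems 2 and 3 can be seen in a Friedmann universe with scale factor $a$. A small displacement of the leaves obeys a heat equation toward the past, with total diffusion time $\int^\infty d\tau/(a\theta)^2$. For the Milne universe this integral diverges, and all information about a late starting slice is lost. For de Sitter space it converges, and a free function survives as $\mu$.

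Theorem 2 also bears out the expectation in [8] that general data cannot be evolved forward for all time in this gauge. In a Kasner torus or a compact Milne universe, only the homogeneous slices can be evolved forever by (2).

The results are classical and concern Einstein's potential. They do not establish the consistency of the Cotton–York deformation in [1] or define its functional integral. We have not treated general spacetimes with horizons, uniqueness without (U) when $\Lambda=0$, or cosmic times that are irregular at $\mathscr I$.
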